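\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\title{A Chebotarev Theorem for Wild Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine all local Galois representations obtained by restricting
a Galois covering of a smooth variety in characteristic $p$ to curves.
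Over an algebraically closed field, they are exactly those whose image
lies in the inertia group of a valuation.
Over a finite field, we prove an exact equidistribution formula for them
near every monomial valuation.
We also prove an analogue for the fibers of a covering over a $p$-adic field.
\end{abstract}

Wild ramification in higher dimension is often studied by restricting to curves.
H.~Kato proved that conductors on curves determine the wild ramification
of an \'etale sheaf, first on surfaces \cite[Theorem 3.2]{K1}
and then on varieties of any dimension \cite{K2}.
Extending work of Kerz-Schmidt \cite{KS}, H\"ubner-Temkin proved that
a covering which is tame on all curves is tame at all valuations \cite{HT}.
These results detect wild inertia one element at a time,
and they leave open which extension appears on the detecting curve.
We answer two finer questions:
which local Galois representations occur on curves, and how often?

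Let $k$ be a perfect field of characteristic $p>0$,
$X$ a smooth connected $k$-variety of dimension $d\geq1$,
and $W\to X$ a connected torsor under a finite group $G$,
with function fields $F\subset E$.
For a field $K\supset k$, a point of $X(K)$ has a {\it monodromy}
$G_K\to G$, defined up to conjugation.
A point of $X(k((t)))$ is called an {\it arc}.

A valuation $w$ of $E$ trivial on $k$ is {\it rational}
if its restriction to $F$ has residue field $k$.
It is {\it monomial} if moreover its value group is isomorphic to $\mathbb{Z}^d$.
We write $k_w$ for its residue field and $D_w\supset I_w\supset P_w$
for its decomposition, inertia and wild inertia groups.
For a rational $w$, a homomorphism $\rho:G_K\to G$ is {\it $w$-admissible}
if it takes values in $D_w$ and there is a $k$-embedding $\iota:k_w\to K^s$
with $\gamma\circ\iota=\iota\circ\rho(\gamma)$ for all $\gamma\in G_K$.
When $k$ is algebraically closed, this just says that $\rho(G_K)\subset I_w$.

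\begin{Thm}
\label{main}
Let $K=k((t))$. For a continuous homomorphism $\rho:G_K\to G$,
the following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\rho$ is the monodromy of an arc.
\item $\rho$ is the monodromy of a branch of an algebraic curve,
that is, of a point of $X$ over the henselization of $k(t)$ at $t=0$.
\item $\rho$ is $w$-admissible for some monomial valuation $w$.
\item $\rho$ is $w$-admissible for some rational valuation $w$.
\end{enumerate}
\end{Thm}

Thus no condition on the ramification breaks appears.
For example, let $k$ be algebraically closed and let $P$ be any subgroup of some $P_w$.
Then {\it every} $P$-extension of $k((t))$ occurs on a curve.
The depth of the ramification of $W\to X$ shows itself
in the frequency with which an extension occurs, as follows.

A monomial valuation $w$ is centered at a smooth point of a model of $F$
with coordinates $s_1,\ldots,s_d$ whose values form a basis of the value group of $F$.
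For nonzero $a_1,\ldots,a_d\in tk[[t]]$, let $C(a)$ be the set of arcs through this point
with $s_i\in a_i(1+tk[[t]])$.
If $k$ is finite, we give $C(a)$ its Haar probability measure.
We write $d(\rho)$ for the order of the different of the splitting field of $\rho$,
and $Z_P(\rho)$ for the centralizer in $P$ of the image of $\rho$.

\begin{Thm}
\label{density}
Let $k=\mathbb{F}_q$ and $K=k((t))$, with $\ord t=1$.
Let $w$ be a monomial valuation and put $D=D_w$, $P=P_w$.
There exist a nonempty open cone $\Sigma\subset\mathbb{R}_{>0}^d$,
a function $r:\Sigma\to\mathbb{R}_{>0}$ which is a minimum of finitely many linear forms,
and a linear form $\delta$, with the following properties
whenever $n=(\ord a_i)_i$ lies in $\Sigma\cap|P|\mathbb{Z}^d$.
\begin{enumerate}[{\rm (i)}]
\item The monodromies of the arcs in $C(a)$, normalized as in Section \ref{sec density},
are lifts to $D$ of a single homomorphism $\bar\rho:G_K\to D/P$.
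They are well defined up to conjugation by $P$.
\item For every lift $\rho$ of $\bar\rho$ with $d(\rho)<r(n)$,
the proportion of arcs in $C(a)$ whose monodromy is $P$-conjugate to $\rho$ is exactly
$$\frac{q^{-\delta(n)}}{|Z_P(\rho)|}.$$
\end{enumerate}
The form $\delta$ is the logarithmic different of $E/F$ at $w$.
\end{Thm}

Any bound on $d(\rho)$ is allowed once $n$ is scaled up enough.
The weight $1/|Z_P(\rho)|$ is the one in Chebotarev's theorem.
The same law holds in mixed characteristic, with no hypothesis on the reduction:

\begin{Thm}
\label{padic}
Let $K$ be a finite extension of $\mathbb{Q}_p$, with $\ord p=1$.
Let $W\to X$ be a $G$-torsor of smooth geometrically connected $K$-varieties
of dimension $d\geq1$ and $\omega$ a nonzero rational $d$-form on $X$.
Call a $p$-subgroup of $G$ {\rm wild} if it lies in the inertia group
of a valuation ring of $\overline{K}(W)$ dominating $\cO_{\overline{K}}$.
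There exist a finite extension $K_1/K$ and $\varepsilon>0$
such that the following hold for all finite extensions $K'/K_1$.
\begin{enumerate}[{\rm (i)}]
\item The monodromy of any point of $X(K')$ maps wild inertia onto a wild subgroup.
\item Each maximal wild subgroup $P$ is the stabilizer of an open polydisc
$\cD\subset W_{K_1}^{\rm an}$, independent of $K'$, with the following property.
For every $\rho:G_{K'}\to P$ with $d(\rho)<\varepsilon$,
the points of $X(K')$ having monodromy $\rho$ at a lift in $\cD$
form a set of $|\omega|$-volume $c/|Z_P(\rho)|$,
where $c>0$ does not depend on $\rho$.
In particular every such $\rho$ occurs.
\end{enumerate}
\end{Thm}

In Section \ref{sec appl}, we deduce that some compactification has no $p$-group
of inertia other than those seen on curves.
For varieties over an algebraically closed field,
this extends the numerically tame compactification of \cite{HT} to wild coverings.
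It also extends the comparison of wild ramification in \cite{K1,K2}
to $p$-torsion and non-abelian coefficients, for which cyclic subgroups do not suffice.
Finally we prescribe wild local behavior in specializations over global function fields.
The tame counterpart is due to K\"onig-Legrand-Neftin \cite{KLN}.

The proofs combine several known ideas.
Reichstein-Vistoli used that twisting a smooth fixed point
gives rational points over a large field \cite{RV}.
Kuhlmann proved that a rational place gives rational points
over a perfect large field \cite{Ku1}.
As in \cite{K2}, we replace resolution by Temkin's inseparable local uniformization.
We apply it to the {\it generic} twist, whose Frobenius twist is again generic,
and this removes the inseparability.
Theorems \ref{density} and \ref{padic} rest on averaging with an element of large trace,
as in Tate \cite{Ta}, and on a change of variables,
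as in Serre's mass formula \cite{Se} and the wild McKay correspondence \cite{Y}.
Resolution of singularities in positive characteristic has recently been announced
(see \cite{JS}); we do not use it.
We do not obtain densities for $\rho$ outside the stated ranges,
nor a new formula for the Euler-Poincar\'e characteristic.

\paragraph{Notations and terminologies}
Varieties are separated and homomorphisms of Galois groups are continuous.
We write $K^s$ for a separable closure of $K$ and $G_K=\Gal(K^s/K)$.
A field $K$ is {\it large} if every smooth irreducible $K$-variety with a $K$-point
has a Zariski dense set of them.
Nontrivially valued henselian fields are large \cite{P}.

Groups act on functions on the left.
For $y\in W(K^s)$ and $g\in G$, we define $yg$ by $f(yg)=(gf)(y)$.
For $\rho:G_K\to G$ we put
$$\gamma*y=\gamma y\,\rho(\gamma)^{-1},$$
and call $y$ {\it $\rho$-equivariant} if this action fixes it.
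This means that $y$ lies over a point of $X(K)$ whose monodromy at $y$ is $\rho$.

For a complete discrete valuation field $K$,
we write $\cO^s$ for the valuation ring of $K^s$ and $\m$ for its maximal ideal.

\section{Preliminaries on equivariant points}
The $\rho$-equivariant points are the $K$-points of a twisted form $W_\rho$ of $W_K$,
finite \'etale over $X_K$.
If $K$ is henselian, the map $W_\rho(K)\to X(K)$ is open,
so the monodromy is locally constant on $X(K)$.

\begin{Lem}
\label{flag}
Let $\eta\in W$ be a point of codimension $c$ and $V\supset k$ a valuation ring of $k(\eta)$.
Assume that $H\subset G$ stabilizes $\eta$ and $V$.
Then there is an $H$-stable valuation of $E$
whose residue field is equivariantly isomorphic to that of $V$,
and whose value group is an extension of $\mathbb{Z}^c$ by that of $V$.
Its restriction to $F$ has the same residue field as $V\cap k(\xi)$,
where $\xi\in X$ is the image of $\eta$.
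\end{Lem}
\begin{proof}
Regular parameters of $\cO_{X,\xi}$ are $H$-invariant regular parameters of $\cO_{W,\eta}$.
They define compatible lexicographic valuations of $F$ and $E$
with value group $\mathbb{Z}^c$ and residue fields $k(\xi)$ and $k(\eta)$.
The second is $H$-stable. Compose it with $V$.
\end{proof}

In the rest of this section, $K$ is a complete discrete valuation field
of any characteristic, with perfect residue field, and $u=(u_1,\ldots,u_d)$.

\begin{Lem}
\label{average}
Let $L/K$ be a finite Galois extension with group $\Gamma$,
and let $r$ be greater than the order of its different.
Suppose that $G_K$ acts on $\m^d$ by $\gamma*u=\gamma(\varphi_\gamma(u))$,
where $\varphi_\gamma\in\cO_L[[u]]^d$ depends only on the image of $\gamma$ in $\Gamma$
and all coefficients of $\varphi_\gamma-u$ have order $\geq r$.
Then there is an invertible change of coordinates $\psi\in\cO_L[[u]]^d$
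with $\psi(\gamma*u)=\gamma(\psi(u))$.
\end{Lem}
\begin{proof}
Take $\theta\in\cO_L$ such that $\tau=\Tr_{L/K}\theta$ generates $\Tr_{L/K}(\cO_L)$.
Since $\Tr_{L/K}(\tau^{-1}\cO_L)\subset\cO_K$,
the element $\tau$ divides the different, so $\ord\tau<r$. Put
$$\psi(u)=\tau^{-1}\sum_{\gamma\in\Gamma}\gamma^{-1}(\theta)\,\varphi_\gamma(u)
=\tau^{-1}\sum_{\gamma\in\Gamma}\gamma^{-1}\bigl(\theta\cdot(\gamma*u)\bigr),$$
where in the second sum $\gamma$ is lifted arbitrarily to $G_K$.
By the first expression, the coefficients of $\psi-u$ have positive order,
so $\psi$ is invertible.
Substituting $\gamma'*u$ in the second and summing over $\gamma\gamma'$
gives $\psi(\gamma'*u)=\gamma'(\psi(u))$.
\end{proof}

\begin{Prop}
\label{volume}
Assume that the residue field of $K$ has $q$ elements.
Let $W\to X$ be a $G$-torsor of smooth $K$-schemes of dimension $d$,
let $\rho:G_K\to G$ have splitting field $L$, and let $P\subset G$ be a subgroup.
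Let $\cD\simeq\m^d$ be the set of $K^s$-points of an open polydisc in $W_L^{\rm an}$
with coordinates $u$. Assume the following.
\begin{enumerate}[{\rm (a)}]
\item $\cD g=\cD$ for $g\in P$, and $\cD g\cap\cD=\emptyset$ for $g\notin P$.
\item The action $*$ preserves $\cD$ and satisfies the hypothesis of Lemma \ref{average}.
\item A $d$-form $\omega$ on $X$ pulls back to $\lambda f\,du_1\wedge\cdots\wedge du_d$
with $\lambda\in L^\times$ and $f\in\cO_L[[u]]^\times$.
\end{enumerate}
Then the image in $X(K)$ of the set of $\rho$-equivariant points of $\cD$
has $|\omega|$-volume $|\lambda|\,q^{-d}/|Z_P(\rho)|$.
\end{Prop}
\begin{proof}
The coordinates $\psi$ identify the equivariant points of $\cD$ with $\m_K^d$.
The resulting map $\m_K^d\to X(K)$ is locally given by power series over $L$
that take values in $K$, so it is $K$-analytic.
The Jacobian of $\psi$ is a unit.
Hence the map is \'etale and pulls $|\omega|$ back to $|\lambda|$ times the Haar measure.
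If $y\in\cD$ is $\rho$-equivariant, then $yg$ is a $\rho$-equivariant point of $\cD$
exactly when $g\in Z_P(\rho)$.
So every nonempty fiber has $|Z_P(\rho)|$ elements,
and the change of variables formula gives the assertion.
\end{proof}

\section{Representations occurring on curves}
We use the following form of inseparable local uniformization.

\begin{Thm}[Temkin, Theorem 1.3.2 in \cite{T1}]
\label{temkin}
Let $M_0/N_0$ be a finitely generated field extension
with a valuation trivial on $N_0$.
There are finite purely inseparable extensions $l/N_0$ and $L/lM_0$
such that the extension of the valuation to $L$ is centered at a point of a smooth $l$-model of $L$
whose residue field is separable over $l$.
\end{Thm}

\begin{Thm}
\label{large}
Let $w$ be a rational valuation and $K\supset k$ a large field.
Every $w$-admissible $\rho:G_K\to G$ is the monodromy
of a Zariski dense set of points of $X(K)$.
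\end{Thm}
\begin{proof}
It suffices to find one $\rho$-equivariant point.
Indeed, $X$ is geometrically connected because $w$ is rational,
and the $K$-points of the component of $W_\rho$ through that point are then dense in it.

Put $D=D_w$ and $k'=k_w$.
Let $D$ act on $N=k'(T_g:g\in D)$ by its action on $k'$ and by $hT_g=T_{hg}$.
This action is faithful. Put $N_0=N^D$.

First we construct a rational place on the generic twist.
The multiplication map $\cO_w\otimes_kk'\to k'$ is equivariant for the diagonal action.
The localization at its kernel is essentially \'etale over $\cO_w$.
So it is a $D$-stable valuation ring with residue field $k'$;
let $E'\supset E$ be its fraction field.
The Gauss extension to $M=E'(T_g:g\in D)$ is $D$-stable, trivial on $N$,
and has residue field $N$.
Its restriction to $M_0=M^D$ therefore has residue field $N^D=N_0$.
By Galois theory, $M=M_0\otimes_{N_0}N$.

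Apply Theorem \ref{temkin} to $M_0/N_0$.
The residue field of the center is both separable and purely inseparable over $l$.
Thus $L$ is the function field of a smooth $l$-variety $Z$ with a rational point,
and $Z$ is geometrically integral.
Choose a power $Q$ of $p$ with $l\subset N_0^{1/Q}$.
Since $k'$ is perfect,
$$N^{1/Q}=k'(S_g:g\in D),\qquad S_g=T_g^{1/Q},\qquad (N^{1/Q})^D=N_0^{1/Q},$$
and $D$ again permutes the variables $S_g$.
The function field of $Z\otimes_lN^{1/Q}$ contains $M_0\otimes_{N_0}N=M$,
and hence $E$, compatibly with $D$.

We now spread out $Z\otimes_lN_0^{1/Q}$. We obtain:
\begin{itemize}
\item a $D$-stable dense affine open $U\subset\Spec k'[S_g:g\in D]$ on which $D$ acts freely;
\item a smooth morphism $\mathcal{Z}\to U/D$ with geometrically irreducible fibers and a section;
\item an open $\mathcal{Z}^\circ\subset\mathcal{Z}$ meeting every fiber,
and a $D$-equivariant $k$-morphism $\mathcal{Z}^\circ\times_{U/D}U\to W$.
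\end{itemize}

Let $\rho$ be admissible, with embedding $\iota$.
The vectors $(b_g)\in(K^s)^D$ with $\gamma(b_g)=b_{\rho(\gamma)g}$
are the fixed vectors of a semilinear action.
They form a $K$-structure on $(K^s)^D$, which is Zariski dense because $K$ is infinite.
Together with $\iota$, one of them defines a $\rho$-equivariant point $b\in U(K^s)$.
Its image in $U/D$ is a $K$-point.
The fiber of $\mathcal{Z}$ over that point is a smooth irreducible $K$-variety with a $K$-point.
Since $K$ is large, it has a $K$-point $z$ in $\mathcal{Z}^\circ$.
The image of $(z,b)$ in $W(K^s)$ is $\rho$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K_0\subset K$ be the henselization of $k(t)$, so that $G_{K_0}=G_K$.
The implication (iii)$\Rightarrow$(iv) is trivial and (iv)$\Rightarrow$(i) is Theorem \ref{large}.
The twist $W_\rho$ is defined and smooth over $K_0$.
By Hensel's lemma in \'etale coordinates, $W_\rho(K_0)$ is dense in $W_\rho(K)$.
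This proves (i)$\Rightarrow$(ii).

Assume (ii), and take a $\rho$-equivariant $y\in W(K_0^s)$
with images $\eta\in W$ and $\xi\in X$.
After a small perturbation, $k(\xi)$ has transcendence degree one over $k$.
The $t$-adic valuation is then discrete and nontrivial on $k(\xi)$, with residue field $k$.
The group $\rho(G_K)$ stabilizes $\eta$ and the valuation which $y$ induces on $k(\eta)$,
and $y$ embeds its residue field equivariantly in $\bar k\subset K^s$.
Lemma \ref{flag} gives (iii).
\end{proof}

\section{The density theorem}
\label{sec density}
Let $k=\mathbb{F}_q$ and $K=k((t))$.
Fix a monomial valuation $w$, with groups $D\supset I\supset P$ and restriction $v$ to $F$.
The value groups $\Gamma_v\subset\Gamma_w$ are lattices of rank $d$,
and the index divides $|I|$.
The action on leading terms gives an isomorphism
\begin{equation}
\label{tame}
I/P\simeq\Hom(\Gamma_w/\Gamma_v,k_w^\times)=\Hom(\Gamma_w/\Gamma_v,\overline{k_w}^{\,\times}).
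\end{equation}

\subsection{Points near a monomial valuation}
By \cite[Theorem 1.1]{KK}, an Abhyankar valuation with separable residue field
is centered at a smooth point of a model on which
finitely many given nonzero elements of the valuation ring
are units times monomials in regular parameters.
Hence $\cO_w$ dominates a regular local ring $B$ of a model of $E$,
with residue field $k_w$ and regular parameters $z_1,\ldots,z_d$
whose values form a basis of $\Gamma_w$.
We do not require $B$ to be $D$-stable.
Similarly we fix $A\subset\cO_v$ with parameters $s_1,\ldots,s_d$.
These identify $\Hom(\Gamma_w,\mathbb{R})=\Hom(\Gamma_v,\mathbb{R})$ with $\mathbb{R}^d$.
For $m\in\Gamma_w$, let $z^m$ be the Laurent monomial of value $m$.

Let $M$ be a finite set of positive elements of $\Gamma_w$
containing all $w(z_i)$ and $w(s_i)$. Put
$$r_M(n)=\min_{m\in M}n(m),\qquad\Sigma_M=\{n\in\mathbb{R}^d\mid r_M(n)>0\}.$$
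This open cone is nonempty, because $0$ is not in the convex hull of $M$.
Let $\Omega_M$ be the set of local $k$-homomorphisms $y:B\to\cO^s$
such that all $z_i(y)$ are nonzero and the {\it order}
$n_y:m\mapsto\ord z^m(y)$ lies in $\Sigma_M$.
As $B$ is essentially \'etale over $k[z]$,
such a $y$ is freely determined by an embedding $\iota_y:k_w\to\bar k$
and by the values $z_i(y)$.

\begin{Lem}
\label{expansion}
Let $f\in E^\times$, $m=w(f)$, and let $c\in k_w^\times$ be the residue of $f/z^m$.
If $M$ is large enough, then $f$ is invertible at every $y\in\Omega_M$,
and its value there is obtained by substitution in
$$f=c\,z^m(1+\epsilon),$$
where $\epsilon$ is a power series over $k_w$ without constant term
in the monomials $z^{m'}$, $m'\in M$.
Moreover $\ord f(y)$ has the same sign as $w(f)$.
The same holds for $F$ and $A$.
\end{Lem}
\begin{proof}
Writing $f$ as a quotient, we may assume $f\in B\subset k_w[[z]]$.
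Finitely many monomials of $f$ are minimal for divisibility.
By faithful flatness, $f$ is a linear combination of them with coefficients in $B^\times$.
Their values are distinct, so the least is $m$.
Add to $M$ the differences between the other values and $m$.
For the assertion on signs, add also $\pm w(f)$, whichever is positive, if $w(f)\neq0$.
\end{proof}

We say that $y,y'\in\Omega_M$ lie in the same {\it cell} if $\iota_y=\iota_{y'}$
and $z_i(y')/z_i(y)\in1+\m$ for all $i$. Put
$$J=\frac{d\log s_1\wedge\cdots\wedge d\log s_d}{d\log z_1\wedge\cdots\wedge d\log z_d},
\qquad\delta(n)=n(w(J)).$$
Here $J\neq0$ because $E/F$ is separable.
The element $w(J)$ is the logarithmic different.

\begin{Lem}
\label{cells}
For $M$ large enough, $\Omega_M\subset W(K^s)$ and the following hold.
\begin{enumerate}[{\rm (i)}]
\item The groups $D$ and $G_K$ preserve $\Omega_M$ and permute its cells.
For $y\in\Omega_M$ and $g\in G$, we have $yg\in\Omega_M$ if and only if $g\in D$,
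and $yg$ lies in the cell of $y$ if and only if $g\in P$.
\item There is a nonempty open cone $\Sigma\subset\Sigma_M$ such that,
if $(\ord a_i)_i\in\Sigma$, then $C(a)\subset X(K)$
and some cell contains a lift of every arc in $C(a)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $g\notin D$, the valuations $w$ and $w\circ g$ are incomparable.
Choose $f_g\in E^\times$ with $w(f_g)>0\geq w(gf_g)$.
Choose $M$ so that Lemma \ref{expansion} applies to all $G$-conjugates of the following:
the $z_i$, $s_i$, $f_g$ and $J$;
finitely many generators of $A$ and of $B$ as local $k$-algebras;
and a nonzero $h\in B$ such that $\Spec B[1/h]$ is a localization of $W$.
Then $\Omega_M\subset W(K^s)$.

(i) The assertion on $G_K$ is clear.
If $g\notin D$, then $\ord f_g(yg)\leq0$, so $yg\notin\Omega_M$.
Let $g\in D$.
The expansions of the conjugates of the generators of $B$ show that
$yg$ is a local homomorphism on $B$ with $\iota_{yg}=\iota_y\circ g$.
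Also
\begin{equation}
\label{action}
gz_i=\chi_i(g)\,z_i\,(1+\epsilon_{g,i}),\qquad\chi_i(g)\in k_w^\times.
\end{equation}
Thus $yg\in\Omega_M$ and its cell depends only on that of $y$.
The two cells agree exactly when $g\in I$ and all $\chi_i(g)=1$, that is, when $g\in P$.

(ii) The ring $\cO_w$ is a localization of the integral closure of $\cO_v$ in $E$.
So there is a normal finitely generated $k$-algebra $A'\subset\cO_v$ with fraction field $F$
with the following property.
If $B'$ is its integral closure in $E$, the local ring of $B'$ at the center of $w$
contains $B$ and all $z^m$, $m\in M$.
Choose a dense open $X'$ common to $X$ and $\Spec A'$ over which all $z_i$ are units.
By Lemma \ref{expansion} for $F$, there is $M'\supset M$ such that
every arc $x:A\to\cO_K$ of order in $\Sigma=\Sigma_{M'}$ lies in $X'(K)$
and maps $A'$ to $\cO_K$, reducing to the residue map of $v$.

A lift $y\in W(K^s)$ of $x$ maps $B'$ to $\cO^s$.
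Since $G$ is transitive on the points of $\Spec B'$ above the center of $v$,
we can choose $y$ reducing to the center of $w$.
Then $y\in\Omega_M$, and the expansions of the $s_i$ show that $n_y$ is the order of $x$.

Let $y_0,y\in\Omega_M$ lift two arcs of $C(a)$.
Translating $y$ by $D$, we may assume $\iota_y=\iota_{y_0}$.
The homomorphism $\Gamma_w\to K^{s\times}/(1+\m)$ given by $m\mapsto z^m(y)/z^m(y_0)$
is trivial on $\Gamma_v$, by the expansions of the $s_i$.
So it takes values in $\bar k^\times$.
By (\ref{tame}), a translate of $y$ by $I$ lies in the cell of $y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{density}}
Take $M$ and $\Sigma$ as in Lemma \ref{cells} and put $r=r_M$.
Let $n=(\ord a_i)_i\in\Sigma\cap|P|\mathbb{Z}^d$.
Fix a cell $\cD$ as in Lemma \ref{cells} (ii), with embedding $\iota$.
We normalize the monodromy of an arc in $C(a)$ by computing it at a lift $y\in\cD$.
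This lift is unique up to $P$.

For $\gamma\in G_K$, the element $g$ with $\gamma y=yg$ lies in $D$
and satisfies $\gamma\cD=\cD g$.
Hence its class $\bar\rho(\gamma)\in D/P$ does not depend on the arc. This proves (i).

Let $\rho$ be any lift of $\bar\rho$ and $L$ its splitting field.
The action $*$ defined by $\rho$ preserves $\cD$.
In particular $\iota(k_w)\subset L$.

Let $\Pi\subset K^{s\times}$ be the group generated by $\bar k^\times$
and the roots of $t$ of degree prime to $p$.
It is $G_K$-stable and maps isomorphically onto the subgroup of $K^{s\times}/(1+\m)$
consisting of the classes of $p$-integral order.
Since $|P|$ divides $n$, the order of $z_i$ on $\cD$ is $p$-integral.
So there are unique $b_i\in\Pi$ such that the functions $u_i=z_i/b_i-1$
identify $\cD$ with $\m^d$.
As $*$ preserves $\cD$, formula (\ref{action}) gives
$$\gamma^{-1}(b_i)=\iota\bigl(\chi_i(\rho(\gamma)^{-1})\bigr)\,b_i$$
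modulo $1+\m$. Both sides lie in $\Pi$, so they are equal.
It follows that $b_i\in L$ and that
$$u_i(\gamma*y)=\gamma\Bigl(\bigl(1+u_i(y)\bigr)\bigl(1+\epsilon_{\rho(\gamma)^{-1},i}(y)\bigr)-1\Bigr).$$
On $\cD$, each $z^m$ with $m\in M$ is a constant of order $\geq r(n)$
times a unit of $\cO_L[[u]]$.
Hence $\epsilon_{g,i}$ is an element of $\cO_L[[u]]$ whose coefficients have order $\geq r(n)$.
If $d(\rho)<r(n)$, condition (b) of Proposition \ref{volume} holds.

Condition (a) is Lemma \ref{cells} (i).
For $\omega=d\log s_1\wedge\cdots\wedge d\log s_d$,
the expansion of $J$ gives (c) with $|\lambda|=q^{-\delta(n)}$.
The expansions of the $s_i$ and of the generators of $A$ show that
every $\rho$-equivariant point of $\cD$ lies over $C(a)$.
Since $C(a)$ has $|\omega|$-volume $q^{-d}$, Proposition \ref{volume} proves (ii).
\qed

\begin{Rem}
For $y^p-y=1/s$ and $n=pm$, we have $\delta(n)=(p-1)m$,
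so the proportion is $q^{-(p-1)m}/p$.
This agrees with Artin-Schreier theory,
which gives $p\,q^{(p-1)m}$ homomorphisms $G_K\to\mathbb{Z}/p\mathbb{Z}$
of Swan conductor less than $n$.
\end{Rem}

\section{Coverings over a $p$-adic field}
We use the notation of Theorem \ref{padic}.
A valuation of $\overline{K}(W)$ is {\it divisorial}
if it extends that of $\overline{K}$
and its residue field has transcendence degree $d$ over $\overline{\mathbb{F}}_p$.
Its value group is then that of $\overline{K}$, which is divisible,
so its inertia group is a $p$-group.

We apply Gabber's refinement of de Jong's theorem \cite[Proposition 4.4.1]{V}
to a proper equivariant model of $W$.
It gives a finite Galois extension of $K(X)$ containing $K(W)$, with group $G'$
and field of constants $K_1$,
which has a proper strictly semi-stable model $\mathcal{W}$ over $\cO_{K_1}$
on which $G'$ acts.
Let $G'_0\subset G'$ be the subgroup acting trivially on $K_1$. It surjects onto $G$.

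\begin{Lem}
\label{divisorial}
If a $p$-subgroup $P'\subset G'_0$ fixes an $\overline{\mathbb{F}}_p$-point
of the closed fiber of $\mathcal{W}$,
then its image in $G$ lies in the inertia group of a divisorial valuation.
\end{Lem}
\begin{proof}
After an unramified extension of $K_1$, the completed local ring at the point is
$\cO_{K_1}[[x_1,\ldots,x_e,z_1,\ldots,z_{d+1-e}]]/(x_1\cdots x_e-\pi)$.
The group $P'$ permutes the $x_i$ up to units.
Put $\alpha=(\ord\pi)/e$ and choose a rational $\beta$ with $0<\beta<\alpha$.
The affinoid $\{\ord x_i=\alpha,\ \ord z_j\geq\beta\}$ is $P'$-stable.
Over a finite extension, its reduction is $T\times\mathbb{A}^{d+1-e}$ with $T$ a torus.
The group $P'$ acts on $T$ by group automorphisms and translations,
and linearly on the second factor.
Since $T(\overline{\mathbb{F}}_p)$ is uniquely $p$-divisible,
$H^1(P',T(\overline{\mathbb{F}}_p))=0$, so there is a fixed point.

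Its residue class is an open polydisc with ring $\cO'[[u_1,\ldots,u_d]]$,
for a finite extension $\cO'$ of $\cO_{K_1}$ with uniformizer $\pi'$.
A $p$-group acts unipotently in characteristic $p$, so we can choose the $u_j$ with
$$gu_j-u_j\in(\pi',u_1,\ldots,u_{j-1})+(u_1,\ldots,u_d)^2\qquad(g\in P').$$
Give $u_j$ a rational weight $\beta_j$, where
$\ord\pi'>\beta_1>\cdots>\beta_d>\beta_1/2$.
For the resulting Gauss valuation over $\overline{K}$,
each $gu_j/u_j-1$ has positive value.
So $P'$ preserves this valuation and acts trivially on its residue field,
which has transcendence degree $d$.
Its restriction to $\overline{K}(W)$ has the required property.
\end{proof}

\begin{Lem}
\label{disc}
Let $\eta$ be a divisorial valuation with inertia group $P$.
Over some finite extension $K_2/K$ there is an open polydisc $\cD\subset W_{K_2}^{\rm an}$
satisfying {\rm (a)} and {\rm (c)} of Proposition \ref{volume},
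on which $P$ acts by power series congruent to the identity
modulo some $\varpi\in\m_{K_2}\setminus\{0\}$.
\end{Lem}
\begin{proof}
Lift a separating transcendence basis of the residue field to $f_1,\ldots,f_d\in\cO_\eta$.
The Gauss valuation of $\overline{K}(f_1,\ldots,f_d)$ is defectless
by the stability theorem \cite{Ku2}.
Hence $\cO_\eta$ is essentially \'etale over its valuation ring.
So there is an \'etale $\cO_{\overline{K}}[f]$-algebra $B\subset\cO_\eta$
such that $\m B$ is prime and $B_{\m B}=\cO_\eta$.
Every nonzero rational function is a constant times a unit of $B[1/h]$,
for some $h\in B\setminus\m B$.

Fix finitely many generators $b$ of $B$, including the $f_i$.
An element $g\in G$ lies in $P$ if and only if $gb-b\in\m\cO_\eta$ for all of them.
Choose one $h$ that works for all nonzero $gb-b$
and for $\omega/(df_1\wedge\cdots\wedge df_d)$,
and such that the generic fiber of $\Spec B[1/h]$ is open in $W_{\overline{K}}$.
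Let $\cD$ be the residue class of a closed point of the closed fiber of $\Spec B[1/h]$.
It is an open polydisc whose coordinates are translates of the $f_i$,
and everything descends to a finite extension $K_2$.
Condition (c) holds by the choice of $h$.

For $g\in P$ we have $gb-b\in\varpi B[1/h]$ for a suitable $\varpi$.
So $g$ preserves $\cD$ and acts as stated.
For $g\notin P$, some $gb-b$ has order $\leq0$ everywhere on $\cD$,
whereas $b$ is constant modulo $\m$ on $\cD$.
Hence $\cD g\cap\cD=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{padic}]
(i) The monodromy is locally constant,
so we may assume that the point lies in a dense open over which
the generic fiber of $\mathcal{W}$ is a $G'$-torsor.
Since $K'\supset K_1$, its monodromy in $G'$ takes values in $G'_0$.
The image of wild inertia is a $p$-group fixing the reduction of a lift to $\mathcal{W}$.
Lemma \ref{divisorial} applies.

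(ii) Let $P$ be a maximal wild subgroup.
Extend a valuation whose inertia group contains $P$
to the function field of $\mathcal{W}\otimes_{\cO_{K_1}}\overline{K}$.
The new inertia group surjects onto the old one,
so it contains a $p$-group $P'$ with image $P$.
This group fixes pointwise the closure of the center on the geometric closed fiber.
By Lemma \ref{divisorial} and maximality,
$P$ is the inertia group of a divisorial valuation.
Take $\cD$ and $\varpi$ from Lemma \ref{disc}.
There are finitely many $P$, so we can enlarge $K_1$ to contain all the fields $K_2$
and let $\varepsilon$ be the least $\ord\varpi$.
Proposition \ref{volume}, applied over $K'$, gives the assertion.
\end{proof}

\begin{Rem}
By Deligne \cite{D}, the extensions of $K'$ with upper breaks below the absolute ramification index
correspond to those of a Laurent series field with the same residue field,
compatibly with ramification filtrations.
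Hence, when $K'$ is ramified enough, there is a $\rho$ with $d(\rho)<\varepsilon$
mapping inertia onto any given subgroup of $P$.
So the wild subgroups are exactly the wild inertia groups of the fibers over $X(K')$.
\end{Rem}

\section{Consequences for sheaves and specializations}
\label{sec appl}
We return to characteristic $p$.
In the first three corollaries $k$ is algebraically closed and $K=k((t))$.

\begin{Cor}
\label{compactification}
There is a normal compactification $\overline{X}$ of $X$,
with normalization $\overline{W}$ in $W$,
such that the following conditions on a $p$-subgroup $H\subset G$ are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $H$ fixes a closed point of $\overline{W}$.
\item $H$ lies in the inertia group of a valuation of $E$ trivial on $k$.
\item $H$ is the full inertia group of a branch of a curve in $X$.
\end{enumerate}
\end{Cor}
\begin{proof}
For any compactification, (iii)$\Rightarrow$(i) holds by properness.

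Assume (ii). Composing with a valuation of the residue field,
we may assume that the valuation is rational.
The maximal pro-$p$ quotient of $G_K$ is free of infinite rank,
so there is a surjection $G_K\to H$. Theorem \ref{main} gives (iii).

There are finitely many $H$, and the $\overline{W}$ are cofinal
among the compactifications of $W$ \cite[Lemma 3.8]{K1}.
So it remains to prove (ii) assuming that $H$ has a fixed point on every $\overline{W}$.
By compactness of the constructible topology,
the limit of the fixed schemes contains a point $z$.
By \cite[Proposition 2.2.1]{T2}, $z$ has a unique closest generization $\eta$ in $W$,
and the local ring of $\varprojlim\overline{W}$ at $z$
is the inverse image in $\cO_{W,\eta}$ of a valuation ring $V$ of $k(\eta)$.
Then $H$ stabilizes $\eta$ and $V$ and acts trivially on the residue field of $V$.
Lemma \ref{flag} gives (ii).
\end{proof}

\begin{Cor}
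Two homomorphisms from $G$ to a group are conjugate
on the wild inertia group of every branch of a curve
if and only if they are conjugate on every $p$-subgroup
fixing a closed point of $\overline{W}$.
\end{Cor}
\begin{proof}
By Corollary \ref{compactification}, the two families of subgroups coincide.
\end{proof}

This applies to locally free sheaves of modules over any finite ring,
including rings of characteristic $p$.
For coefficients prime to $p$, it is enough to test
one arbitrarily prescribed tower of local extensions:

\begin{Cor}
Fix a surjection $\chi:G_K\to\mathbb{Z}_p$.
Let $\cF$ and $\cF'$ be locally constant constructible sheaves on $X$ of the same rank,
over finite fields of characteristic different from $p$, and trivialized by $W$.
Assume that their Swan conductors agree on every branch
whose monodromy factors through $\chi$.
Then they have the same virtual wild ramification in the sense of {\rm\cite{K1}},
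and $\chi_c(X,\cF)=\chi_c(X,\cF')$.
\end{Cor}
\begin{proof}
Let $M,M'$ be the corresponding representations
and $\sigma$ an element of $p$-power order fixing a closed point of $\overline{W}$.
We show that $\dim M^\sigma=\dim M'^\sigma$ by induction on the order of $\sigma$.
The case $\sigma=1$ is the equality of the ranks.

By Corollary \ref{compactification} and Theorem \ref{main},
$\rho:\gamma\mapsto\sigma^{\chi(\gamma)}$ is the monodromy of a branch.
On this branch,
$$\Sw(M)=\int_0^\infty\bigl(\rk M-\dim M^{\rho(G_K^u)}\bigr)\,du,$$
and likewise for $M'$.
The integrands agree when $\rho(G_K^u)\neq\langle\sigma\rangle$, by induction.
For $\sigma\neq1$, the remaining $u$ form an interval of positive length,
so $\dim M^\sigma=\dim M'^\sigma$.
The equality of the Euler-Poincar\'e characteristics is then \cite[Proposition 4.1]{K1}.
\end{proof}

\begin{Cor}
Let $k$ be finite, $X$ open in $\mathbb{A}^d_k$, and $W$ geometrically connected.
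Let $\mathcal{K}\supset k$ be a global function field.
For finitely many places $\mathfrak{p}$, let $\rho_\mathfrak{p}:G_{\mathcal{K}_\mathfrak{p}}\to G$
be admissible for some rational valuation.
Then some fiber of $W$ over $X(\mathcal{K})$ is a field extension with group $G$
whose local monodromy at each $\mathfrak{p}$ is $\rho_\mathfrak{p}$.
\end{Cor}
\begin{proof}
By Theorem \ref{large}, each condition defines a nonempty open subset
of $X(\mathcal{K}_\mathfrak{p})$.
By the Lang-Weil estimate, every conjugacy class of $G$ is the Frobenius class
of a point of $X$ over every large finite field.
Impose each class at a further place of large degree.
Weak approximation gives a point of $X(\mathcal{K})$ satisfying all the conditions.
The image of its monodromy meets every conjugacy class, so it is $G$.
\end{proof}

\end{document}
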